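\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exam}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pen}{\mathcal{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Birational projections of normal singularities to affine space}
\author{Claude}
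\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a normal singularity of any dimension occurs on a blowing-up of affine space if and only if it projects birationally to a cylinder $Z\times\A^1$, where $Z$ may be any variety. We characterize the quasi-homogeneous singularities with this property, and show that they are exactly the self-similar ones. The anticanonical cone over a smooth del Pezzo surface is among them if and only if the degree is at least four.
\end{abstract}

\section*{Introduction}

A normal surface singularity is called sandwiched when it occurs on a blowing-up of the plane. Spivakovsky \cite{Sp} used these singularities to resolve surfaces by normalized Nash transformations, and asked for their classification. The discrete side of that problem is by now well understood. Being sandwiched depends only on the resolution graph \cite{Sp} and persists under deformation \cite{JS}. The projections of a given singularity were sorted into equisingularity classes by Alberich-Carrami\~nana and Fern\'andez-S\'anchez \cite{AF}. Following a question of Teissier, Fantini, Favre and Ruggiero \cite{FFR} showed that the sandwiched surface singularities are the self-similar ones, and Beke and Plamenevskaya \cite{BP} have recently recognized them from their contact links. All this work relies on clusters of infinitely near points or on dual graphs. In higher dimension, the necessary condition we know of is Abhyankar's: every divisor over the singular point has to be ruled \cite{Ab}.

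Here we ask which normal singularities of arbitrary dimension $n$ project birationally to $\A^n$. It turns out that only one of the $n$ coordinates matters: a singularity is sandwiched as soon as it projects birationally to a cylinder $Z\times\A^1$, however singular or irrational $Z$ may be (Theorem \ref{cyl}). From this we obtain a complete characterization in the quasi-homogeneous case (Theorem \ref{main}). Such a singularity is sandwiched if and only if it is self-similar, and if and only if the projective variety at its base has a ruling carrying a divisor of a prescribed kind. Thus a question about all the algebraic models of a germ becomes one about a single projective variety of dimension $n-1$. For the other singularities we obtain an obstruction from each divisorial valuation (Proposition \ref{spec}).

Already in dimension three the answer differs from that for surfaces. It is not determined by the topology of a resolution, and it may change under an equisingular deformation (Example \ref{bundle}). Nor is Abhyankar's condition sufficient for cones over rational surfaces: we prove that \emph{the anticanonical cone over a smooth del Pezzo surface is sandwiched if and only if the degree is at least four} (Theorem \ref{dP}). In particular, a threefold with a birational morphism to a smooth one never has an ordinary triple point, and some terminal points are excluded as well.

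The closest earlier results on cones concern actions of the additive group. Kishimoto, Prokhorov and Zaidenberg \cite{KPZ1,KPZ2} translated these into polar cylinders, and settled the del Pezzo cones of degree other than three \cite{KPZ1,KPZ3}. Cheltsov, Park and Won \cite{CPW} proved that cones over smooth cubic surfaces have no such action, answering a question of Flenner and Zaidenberg \cite{FZ}. An additive action makes every point sandwiched, so Theorem \ref{dP} contains these non-existence results, and its proof does not use them. The new difficulty is that the curves of our rulings may have any number of punctures instead of one.

Section 1 fixes the language. Section 2 proves the cylinder criterion and the valuative obstruction. Section 3 is devoted to quasi-homogeneous singularities, and Section 4 to del Pezzo cones.

\section{Preliminaries}

We work over $\CC$. Varieties are irreducible, and birational morphisms need not be proper.

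\subsection{Sandwiched and self-similar singularities}

A \emph{singularity} $(X,x)$ is a closed point of a normal variety of dimension $n\geq 2$. Two singularities are \emph{analytically isomorphic} if their complete local rings are isomorphic. They then have a common \'etale neighbourhood (\cite{Ar}, Corollary 2.6).

We call $(X,x)$ \emph{sandwiched} if it is analytically isomorphic to some $(Y,y)$ where $Y$ has a birational morphism to $\A^n$. Equivalently, it occurs on the normalized blowing-up of an ideal of $\CC[x_1,\dots,x_n]$. For $n=2$ this is the usual notion.

We call $(X,x)$ \emph{self-similar} if it is analytically isomorphic to some $(Y,y)$ where $Y$ has a birational morphism to $X$ that sends $y$ to $x$ and is not a local isomorphism at $y$. This is the local form of the Kato data of \cite{FFR}.

A $\CC$-domain $A$ \emph{dominates a cylinder} if there are a finitely generated subalgebra $B\subset A$ and an element $u\in A$, transcendental over $B$, with $\Frac A=(\Frac B)(u)$. If $A$ is graded and both $B$ and $u$ can be taken homogeneous, we speak of a \emph{graded cylinder}. These properties pass from $A$ to any (graded) overring with the same fraction field.

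\subsection{Valuations and graded rings}\label{val}

Divisorial valuations are normalized to have value group $\ZZ$. If such a valuation $\nu$ is non-negative on $A$, we write
\[
\gr_\nu A=\bigoplus_{k\geq0}\{\nu\geq k\}/\{\nu>k\}.
\]
Initial forms are multiplicative. Hence, if $A\subset A'$ have the same fraction field, so do $\gr_\nu A\subset\gr_\nu A'$.

Let $(U,q)\to(X,x)$ be \'etale. A divisor over $x$ lifts to $U$ by base change, and a divisorial valuation centred at $q$ restricts to one centred at $x$. The graded rings agree, because the valuation ideals are primary for the maximal ideals and $\OO_{X,x}$ is dense in $\OO_{U,q}$. We may therefore transport a divisorial valuation centred at $x$, with its graded ring, to any analytically isomorphic singularity.

\subsection{Quasi-homogeneous singularities and rulings}\label{qh}

Let $R=\bigoplus_{k\geq0}R_k$ be a finitely generated normal domain of dimension $n\geq2$, with $R_0=\CC$ and whose degrees have greatest common divisor one. The vertex $o$ of $X=\Spec R$ is a \emph{quasi-homogeneous singularity}. The lowest degree of an element defines a divisorial valuation $\nu_R$, whose graded ring is $R$.

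Put $V=\Proj R$ and fix a homogeneous $\tau\in\Frac R$ of degree one. By \cite{De} there is an ample $\QQ$-Cartier $\QQ$-divisor $D$ on $V$ with
\[
R=\bigoplus_{k\geq 0}H^0(V,\lfloor kD\rfloor)\,\tau^k.
\]
We call $X$ the \emph{cone over} $(V,D)$. For $g=\gamma\tau^k$ with $\gamma\in\CC(V)^*$, we set $\dv g=\dv\gamma+kD$. Thus $g\in R$ if and only if $\dv g\geq0$. If $S$ is a prime divisor over $V$, then $\ord_S$ denotes the coefficient of $S$ in a pull-back, and $\ord_Sg=\ord_S\dv g$.

A \emph{ruling} of $V$ is a presentation $\CC(V)=F(w)$ with $w$ transcendental over the subfield $F$. The closed points of $\PP^1_F$ define prime divisors over $V$, which we call \emph{horizontal}. Those given by $w=0$ and $w=\infty$ are written $S_0$ and $S_\infty$.

\section{Sandwiched singularities and cylinders}

We first show that a birational projection to a cylinder can always be traded for one to affine space. The change of coordinates in the proof is the one behind Tougeron's implicit function theorem \cite{To}.

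\begin{teo}\label{cyl}
A singularity is sandwiched if and only if it is analytically isomorphic to a point of a normal affine variety whose coordinate ring dominates a cylinder.
\end{teo}

\begin{proof}
The condition is necessary because $\A^n=\A^{n-1}\times\A^1$. Conversely, let $y\in Y=\Spec A$, and let $B[u]\subset A$ be a cylinder dominated by $A$. We may assume $u(y)=0$. By the primitive element theorem, we may shrink $B$ to the coordinate ring of a hypersurface $Z=\{f=0\}\subset\A^n$ on which $d=\partial f/\partial x_n$ does not vanish identically.

Write $A=B[u][a_1/b,\dots,a_r/b]$ with $a_i,b\in B[u]$. After cancelling a common factor and clearing denominators, the elements $b,a_1,\dots,a_r$ are coprime in $(\Frac B)[u]$. The ideal they generate in $B[u]$ then contains a non-zero $h\in B$. Lift these elements to polynomials, with $h\in\CC[x]$, and put
\[
I=(b,a_1,\dots,a_r,h)\subset\CC[x,u].
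\]
Then $Y$ is an open subset of the blowing-up of $Z\times\A^1$ along $I$.

Set $e=d^2h^2$ and $x'=(x_1,\dots,x_{n-1},x_n+udh^2)$. Taylor's formula gives polynomials $q,q_1,q_2$ such that
\[
f(x')=f+ue(1+uh^2q),\qquad d(x')=d(1+uh^2q_1),\qquad h(x')=h(1+udhq_2).
\]
Hence $e(x')=e\eta$ with $\eta\equiv1$ modulo $uh$. Put $u'=u(1+uh^2q)/\eta$, so that
\begin{equation}\label{newton}
f(x')-u'e(x')=f(x).
\end{equation}
The map $\Psi(x,u)=(x',u')$ is defined near the image $p$ of $y$ in $\A^{n+1}$. It is the identity on $u=0$, and $\partial u'/\partial u=1$ there, so it is \'etale at $p$. Moreover, $\Psi$ is congruent to the identity modulo $h$ and multiplies $h$ by a unit. As $h\in I$, we get $\Psi^*I=I$ near $p$.

By \eqref{newton}, $\Psi$ restricts to an \'etale morphism from a neighbourhood of $p$ in $Z\times\A^1$ to the hypersurface $Y_0=\{f=ue\}$. Blowing-up commutes with \'etale base change, so $(Y,y)$ is analytically isomorphic to a point of the blowing-up of $Y_0$ along $I$. Finally, $Y_0$ is irreducible because $f$ does not divide $e$, and the projection $(x,u)\mapsto x$ is a birational morphism $Y_0\to\A^n$.
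\end{proof}

Cylinders will be obtained from the following two sources.

\begin{lem}\label{sources}
Let $A$ be a $\CC$-domain with finitely generated fraction field.
\begin{itemize}
\item[(a)] If $A$ has a non-zero locally nilpotent derivation $\theta$, then $A$ dominates a cylinder. If $A$ is graded and $\theta$ is homogeneous, the cylinder can be taken graded.
\item[(b)] If $A$ is graded by a lattice $\Lambda$ of rank two which is generated by the degrees that occur, then $A$ dominates a $\Lambda$-graded cylinder.
\end{itemize}
\end{lem}

\begin{proof}
For (a), choose $u$, homogeneous in the graded case, with $\theta u\neq0=\theta^2u$. Then $A[1/\theta u]$ is the polynomial ring in $u$ over $(\ker\theta)[1/\theta u]$ (see \cite{Fr}, Chapter 1). Let $B$ be generated by finitely many (homogeneous) elements of $\ker\theta$ that generate its fraction field.

For (b), choose non-zero homogeneous $g_1,\dots,g_r\in A$ that generate $\Frac A$ and whose degrees generate $\Lambda$. Let $\ell:\Lambda\to\ZZ$ be a surjection that kills the degree of $g_1\cdots g_r$. The values of $\ell$ on the monomials in the $g_i$ form a group, which is all of $\ZZ$. Take monomials $u,u'$ with values $1,-1$. Multiply each $g_i$ by a power of $u$ or $u'$ to make its value zero, and let $B$ be generated by these products and $uu'$. Then $u$ is transcendental over $B$ and $\Frac A=(\Frac B)(u)$.
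\end{proof}

\begin{cor}\label{actions}
All the points of a normal affine variety with a non-trivial action of $\GG_a$, or an effective action of $\GG_m^2$, are sandwiched. In particular, this holds for $Z\times\A^1$, for any normal affine variety $Z$ of positive dimension. \qed
\end{cor}

In the opposite direction, we use the standard passage from a derivation to its initial form (cf. \cite{Fr,FZ}).

\begin{lem}\label{lower}
Let $A$ be an affine or local ring of a variety, and let $\nu$ be a divisorial valuation that is non-negative on $A$. If a derivation $\theta$ of $A$ satisfies $\nu(\theta g)<\nu(g)$ for some $g\in A$, then $\gr_\nu A$ dominates a graded cylinder.
\end{lem}

\begin{proof}
The valuation ring $\OO_\nu$ is essentially of finite type over $\CC$, so $\theta(\OO_\nu)$ has bounded denominators. It follows that $\nu(g)-\nu(\theta g)$ is bounded above for $g\neq0$. Let $c>0$ be its maximum on $A$. Then $\theta$ induces a non-zero derivation of degree $-c$ on $\gr_\nu A$. This ring has no elements of negative degree, so the derivation is locally nilpotent and Lemma \ref{sources} applies.
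\end{proof}

\begin{pro}\label{spec}
Assume that $(X,x)$ is sandwiched or, more generally, that it is analytically isomorphic to a point $y$ of a variety $Y$ with a birational morphism to a smooth variety $M$. Then $\gr_\nu\OO_{X,x}$ dominates a graded cylinder for every divisorial valuation $\nu$ centred at $x$. If this ring is finitely generated and normal, the vertex of its spectrum is sandwiched.
\end{pro}

\begin{proof}
Transport $\nu$ to $Y$, and let $x_1,\dots,x_n$ be local coordinates of $M$ at the image $m$ of $y$. The derivation $\partial/\partial x_1$ lowers the value of $x_1$. By Lemma \ref{lower}, $\gr_\nu\OO_{M,m}$ dominates a graded cylinder, and hence so does its birational overring $\gr_\nu\OO_{Y,y}$. The last claim follows from Theorem \ref{cyl}.
\end{proof}

\section{Projections of a quasi-homogeneous singularity}

For a quasi-homogeneous singularity, the obstruction of Proposition \ref{spec} attached to the single valuation $\nu_R$ is the only one. We keep the notation of \S\ref{qh}.

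\begin{teo}\label{main}
Let $(X,o)$ be the vertex of the cone $X=\Spec R$ over $(V,D)$. The following are equivalent:
\begin{itemize}
\item[(a)] $(X,o)$ is sandwiched;
\item[(b)] $(X,o)$ is self-similar;
\item[(c)] $R$ dominates a graded cylinder;
\item[(d)] there are a ruling $\CC(V)=F(w)$ and non-zero elements $h_1,\dots,h_{n-1}\in R_M$, for some $M>0$, such that the ratios $h_i/h_1$, $i\geq2$, form a transcendence basis of $F$, and the divisor $\Delta=\frac1M\dv h_1$ satisfies
\[
\ord_{S_\infty}\Delta>0,\qquad \ord_S(\Delta-D)\in\ZZ\quad\text{for all horizontal }S\neq S_0,S_\infty .
\]
\end{itemize}
\end{teo}

\begin{proof}
(a)$\Rightarrow$(b). Let $(Y_1,y_1)$ be analytically isomorphic to $(X,o)$, with a birational morphism $Y_1\to\A^n$ sending $y_1$ to the origin. Take a birational morphism $X'\to X$ from a smooth variety, and a point $q$ over $o$ at which it is not a local isomorphism. After shrinking $X'$, there is an \'etale map $(X',q)\to(\A^n,0)$. The fibre product $X'\times_{\A^n}Y_1$ is \'etale over $Y_1$ and birational over $X'$. Its point $(q,y_1)$ shows that $(X,o)$ is self-similar.

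(b)$\Rightarrow$(c). Let $(Y,y)\to(X,o)$ be as in the definition of self-similarity. Transport $\nu_R$ to a valuation $\mu$ centred at $y$, and regard $\mu$ as a valuation of $\CC(Y)=\CC(X)$. We get a birational inclusion of graded rings
\[
G:=\gr_\mu R\ \subset\ \gr_\mu\OO_{Y,y}\ \cong\ R .
\]
It is enough to show that $G$ dominates a graded cylinder. If the Euler derivation of $R$ lowers the $\mu$-value of some element, this is Lemma \ref{lower}. Otherwise the valuation ideals of $\mu$ in $R$ are stable under the Euler derivation, and so they are homogeneous. Then $G$ is bigraded, by the value of $\mu$ and by the degree in $R$. If the bidegrees span a lattice of rank two, we conclude by Lemma \ref{sources}(b).

In the remaining case $\mu$ is proportional to $\nu_R$ on homogeneous elements. As its valuation ideals are homogeneous and both valuations are normalized, $\mu=\nu_R$. Thus $G\cong R$, and comparing the dimensions of the graded pieces shows that the inclusion above is an equality. On both local rings the filtration by $\mu$ defines the topology of the maximal ideal, so $\OO_{X,o}\to\OO_{Y,y}$ induces an isomorphism of completions. Being faithfully flat and birational, it is an isomorphism, against the choice of $Y$.

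(c)$\Rightarrow$(d). Let $B[u]\subset R$ be a graded cylinder and $m=\deg u>0$. Write $\Frac B=F(s)$, where $F$ is the subfield of degree zero and $s$ is homogeneous of degree $N>0$. Since $\Frac R=F(s,u)$, the numbers $m$ and $N$ are coprime, and
\[
\CC(V)=F(w),\qquad w=u^N/s^m .
\]
Choose algebraically independent $h_1,\dots,h_{n-1}\in B$ of the same degree $M$. Then $h_1\in F\,s^{M/N}$, so $\ord_S\Delta=\frac1N\ord_Ss$ for every horizontal $S$.

Write $s=\sigma\tau^N$ and $u=\upsilon\tau^m$, so that $w=\upsilon^N/\sigma^m$. If $S\neq S_0,S_\infty$ is horizontal, then $N\ord_S\upsilon=m\ord_S\sigma$. Hence $\ord_S(\Delta-D)=\frac1N\ord_S\sigma$ is an integer. At $S_\infty$ we have $N\ord u-m\ord s=-1$ and $\ord u\geq0$, whence $\ord s>0$.

(d)$\Rightarrow$(a). The divisor of $h_1/\tau^M$ on $\PP^1_F$ is divisible by $M$ away from $0$ and $\infty$. So we can write $h_1=\lambda w^a\tau_1^M$, with $\lambda\in F$ and $\tau_1$ homogeneous of degree one. In the lattice of Laurent monomials in $w$ and $\tau_1$, write $w^a\tau_1^M=s^e$ with $s$ primitive and $e>0$. Complete $s$ to a basis $s,u$, and put $N=\deg s$ and $m=\deg u$. Inverting $u$ if necessary, we have $u^N=ws^m$. Also $\Frac R=F(s)(u)$.

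The order of $s$ is non-negative along all horizontal divisors, and positive along $S_\infty$. After replacing $u$ by $us^j$ with $j$ large, the order of $u$ is therefore non-negative along all horizontal divisors. If $u$ has negative order along a prime divisor of $V$, the corresponding valuation is non-trivial on $F$, and hence on the field generated by the $h_i/h_1$. So some homogeneous polynomial in the $h_i$ has positive order along that divisor. Multiplying $u$ by such polynomials, we get $u\in R$.

Finally, $F(s)$ is a finite extension of $\CC(h_1,\dots,h_{n-1})$. It is thus generated by finitely many elements that are integral over $\CC[h_1,\dots,h_{n-1}]$, and these lie in the normal ring $R$. Hence $R$ dominates a cylinder, and Theorem \ref{cyl} applies.
\end{proof}

\begin{exam}
For $n=2$, condition (d) says that $V=\PP^1$ and that the fractional parts of all but two coefficients of $D$ add up to less than $\deg D$. Consider a star-shaped graph with rational central curve of self-intersection $-b$ and $k\geq2$ legs. It corresponds to $D=bP-\sum r_iP_i$, where $1/r_i$ is the continued fraction of the $i$-th leg. The graph is therefore sandwiched if and only if $b>k-2+r_i+r_j$ for some $i\neq j$. This recovers the fact that the rational double points of types $D$ and $E$ are not sandwiched. Their products with a line are sandwiched, by Corollary \ref{actions}.
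\end{exam}

Abhyankar's condition becomes sufficient when the polarization is positive enough:

\begin{cor}\label{ruled}
Let $H$ be an ample Cartier divisor on a normal projective variety $V$ of positive dimension. If $V$ is not birationally ruled, no cone over $V$ has a sandwiched vertex. If it is, the vertex of the cone over $(V,mH)$ is sandwiched for all large $m$.
\end{cor}

\begin{proof}
The first claim follows from (d). For the second, let $\CC(V)=F(w)$ and $F=\CC(f_1,\dots,f_r)$. For large $m$ there is a non-zero section $h$ of $mH$ such that $hw$ and all the $hf_i$ are regular sections. Take $B=\CC[h,hf_1,\dots,hf_r]$ and $u=hw$.
\end{proof}

\begin{exam}\label{bundle}
Let $\E$ be an ample bundle of rank two on a smooth projective curve $\Sigma$ of positive genus. Put $R=\bigoplus H^0(\Sigma,S^k\E)$, so that $V=\PP(\E)$ and $D$ is the tautological class. We claim that \emph{the vertex is sandwiched if and only if $\E$ has a line subbundle of positive degree.}

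Given such a subbundle $\mathcal{M}$, take $B=\bigoplus H^0(\mathcal{M}^k)$, and take for $u$ a section of $\mathcal{M}^k\otimes\E$ that is not a section of $\mathcal{M}^{k+1}$. Conversely, assume (d). The ruling must be $V\to\Sigma$; write $\phi$ for the class of a fibre. As $\Delta\cdot\phi=1$, the integrality condition forces the horizontal part of $\Delta$ to be a convex combination of sections $\sum\beta_iS_i$. We have $S_i\equiv D-(\deg\mathcal{M}_i)\phi$ for line subbundles $\mathcal{M}_i\subset\E$. The vertical part of $\Delta$ is non-zero because $h_2/h_1$ is not constant. Hence $\sum\beta_i\deg\mathcal{M}_i>0$, and the claim follows.

Now let $\Sigma$ have genus two, and let $\E_0$ be the sum of two general line bundles of degree one. Then $H^1(S^k\E_0)=0$ for all $k\geq1$. Deform $\E_0$ to stable bundles $\E_z$, which have no line subbundle of positive degree. Ampleness and the vanishing for $k\leq2$ persist for small $z$, and the vanishing for $k\geq3$ follows from semistability. The cones therefore form a flat family, simultaneously resolved by the total spaces of $\OO_{\PP(\E_z)}(-1)$. All these isolated threefold singularities have diffeomorphic resolutions. The special one is sandwiched, and the general one is not.
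\end{exam}

\section{Cones over del Pezzo surfaces}

The main task of this section is to show that condition (d) fails for a smooth cubic surface $V\subset\PP^3$ and $D=H=-K_V$. The idea is that a divisor $\Delta$ as in (d) must contain one half of a hyperplane section $T$. Then $2\Delta-T$ satisfies the same integrality condition and has twice as large a moving part, and this cannot go on for ever.

Fix a ruling of $V$. Its fibres form a pencil $\Pen$ of rational curves, with general member $C$. For a horizontal divisor $S$, let $d_S$ be its degree over $F$ and let $k_S$ be its discrepancy over $V$. Thus $d_{S_0}=d_{S_\infty}=1$. We call $S$ \emph{dicritical} if it is exceptional over $V$; its centre is then a base point of $\Pen$. We call $\Pen$ \emph{special} if it has exactly one dicritical divisor $S$, and $d_S=2$.

By a \emph{boundary} we mean a sum $\Delta=\Delta'+\epsilon C\equiv H$, where $\Delta'$ is an effective $\QQ$-divisor and $\epsilon>0$ is rational. The term $\epsilon C$ is mobile: $C$ is always taken general with respect to the curves and valuations under consideration. The components and coefficients of a boundary are those of $\Delta'$. Adjunction on a general fibre of the resolved pencil gives
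\begin{equation}\label{adj}
\sum_{S\ \mathrm{horizontal}}d_S\,(\ord_S\Delta-k_S)=2 .
\end{equation}

\begin{lem}\label{coef}
If a boundary $\Delta$ has a coefficient $\geq1$, then $\Pen$ is the pencil of conics residual to a line $L$, and $L$ is the only horizontal component of $\Delta$.
\end{lem}

\begin{proof}
Let $G$ have coefficient $\geq1$. Since $\epsilon>0$, the degree of $G$ is at most two. Suppose that $G$ is a conic, with residual line $L$. Then $\Delta-G\equiv L$ has degree one and meets $L$ negatively, so it equals $L$. This contradicts $\epsilon>0$. Hence $G=L$ is a line. The class $H-L$ is nef with self-intersection zero, so it is orthogonal to $C$ and to every component of $\Delta-L$.
\end{proof}

We shall test singularities with monomial valuations. Let $x,y$ be local coordinates at $P\in V$ and let $\Gamma=\{y=0\}$. For rational $t\geq1$, let $v_t$ be the monomial valuation with $v_t(x)=1$ and $v_t(y)=t$. The function $t\mapsto v_t(\Omega)$ is piecewise linear for any effective $\Omega$, and
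\begin{equation}\label{conc}
v_1(\Omega)=\mult_P\Omega,\qquad v_t(\Omega)\leq\tfrac ts\,v_s(\Omega)\quad(1\leq s\leq t).
\end{equation}
If $G$ is smooth at $P$ and $c=(G\cdot\Gamma)_P$, then $v_t(G)=\min(t,c)$. On the weighted blowing-up attached to $v_t$, strict transforms satisfy $\widetilde\Omega\cdot\widetilde G=\Omega\cdot G-v_t(\Omega)v_t(G)/t$. The same computation near $P$ gives
\begin{equation}\label{int}
v_t(\Omega)\,v_t(G)\leq t\,(\Omega\cdot G)_P
\end{equation}
whenever $\Omega$ and $G$ are effective and have no common component.

A boundary $\Delta$ is \emph{not klt at} $P$ if $\ord_S\Delta\geq k_S+1$ for some divisor $S$ with centre $P$, where $k_S$ is again the discrepancy. If the coefficients of $\Delta$ are less than one, this happens if and only if $v_t(\Delta)\geq1+t$ for some coordinates and some $t$. Indeed, for a log canonical pair on a smooth surface with boundary an $\mathbb{R}$-ideal, any divisor computing the minimal log discrepancy at a point is obtained by a weighted blowing-up (\cite{Ka}, Theorem 1). One applies this to $\Delta$ multiplied by its log canonical threshold at $P$.

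The next result is a quantitative version, for pairs that are only assumed not to be klt, of the main estimate of \cite{CPW}. The subtraction of the tangent section and the division into cases follow that paper. The computation for a triangle is close to the local inequality of \cite{Ch}.

\begin{pro}\label{half}
Assume that $\Pen$ is neither special nor a pencil of conics. Let $\Delta$ be a boundary that is not klt at a point $P$, and let $T$ be the tangent hyperplane section at $P$. Then $\Delta\geq\frac12T$.
\end{pro}

\begin{proof}
By Lemma \ref{coef}, all boundaries have coefficients less than one. Let $\mu$ be maximal with $\Delta\geq\mu T$, and suppose that $\mu<\frac12$. Then $\Theta=(\Delta-\mu T)/(1-\mu)$ is a boundary that misses some component of $T$. We will show that, for all coordinates at $P$ and all $t$,
\[
\text{(A)}\quad v_t(\Theta)<1+t,\qquad\qquad\text{(B)}\quad v_t(\Theta)+v_t(T)\leq2(1+t).
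\]
This gives $v_t(\Delta)=\mu\,(v_t(\Theta)+v_t(T))+(1-2\mu)\,v_t(\Theta)<1+t$, a contradiction.

At $P$, the curve $T$ has a node, a cusp, a tacnode or an ordinary triple point. In every case $v_t(T)\leq t+2$. If $\Theta$ misses a line through $P$, then $\mult_P\Theta\leq1$. So $v_t(\Theta)\leq t$, and both (A) and (B) hold. Otherwise $\mult_PT=2$ and we are in one of the following cases, where $\Omega$ has no component in common with $T$:
\begin{itemize}
\item[(I)] $T$ is irreducible, $\Theta=\Omega$ and $\Omega\cdot T=3$.
\item[(II)] $T=L+Q$ is a line plus a smooth conic, and $\Theta=aL+\Omega$ with $0<a<1$. Here $\Omega\cdot L=1+a$ and $\Omega\cdot Q=2-2a$.
\item[(III)] $T=L_1+L_2+L_3$ with $P\in L_1\cap L_2$ and $P\notin L_3$, and $\Theta=a_1L_1+a_2L_2+\Omega$. Here
\[
\Omega\cdot L_1=1+a_1-a_2,\quad \Omega\cdot L_2=1-a_1+a_2,\quad \Omega\cdot L_3=1-a_1-a_2\geq0 .
\]
\end{itemize}
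In case (II), if $\Gamma$ is tangent to $Q$, then $v_t(Q)\geq\min(t,2)$ and \eqref{int} gives
\begin{equation}\label{tanQ}
v_t(\Theta)\leq at+(1-a)\max(t,2).
\end{equation}

\smallskip
\emph{Step 1: (A) implies (B).} If $T$ has a node, or if $\Gamma$ is not tangent to $T$, then $v_t(T)\leq1+t$ and there is nothing to prove. Let $\Gamma$ be tangent to $T$. For a cusp, $v_t(T)=\min(2t,3)$, and \eqref{int} gives $v_t(\Theta)\leq\max(\frac32,t)$. For a tacnode, $v_t(T)\leq t+\min(t,2)$, and \eqref{tanQ} gives $v_t(\Theta)\leq\max(t,2)$. In both cases (B) follows.

\smallskip
\emph{Step 2: a consequence of the failure of (A).} Suppose that (A) fails in some coordinates. Let $t\geq1$ be minimal with $v_t(\Theta)\geq1+t$; it is rational. Write $v=v_t$. If $t=1$ the coordinates play no role, and we choose $\Gamma$ tangent to $T$.

Let $G$ be an irreducible curve that is smooth at $P$, and put $c=(G\cdot\Gamma)_P$. Write $\Theta=gG+\Omega'$, with $G$ not in $\Omega'$. We claim that
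\begin{equation}\label{follow}
(\Omega'\cdot G)_P\leq c\quad\Longrightarrow\quad v(G)=t\ \text{ and }\ 1+t\leq gt+(\Omega'\cdot G)_P .
\end{equation}
Indeed, suppose that $t>c$. By \eqref{int} we have $v_c(\Omega')\leq c$, and then $v(\Omega')\leq v_c(\Omega')+t-c$ by \eqref{conc}. Since $v(G)=v_c(G)$, the minimality of $t$ gives $v(\Theta)\leq v_c(\Theta)+t-c<1+t$, which is false. Hence $t\leq c$ and $v(G)=t$. The inequality now follows from \eqref{int}.

\smallskip
\emph{Step 3: $\Gamma$ cannot be tangent to $T$.} Suppose that it is.

In case (I) we have $v(T)\geq\min(1+t,3)$. So $v(\Theta)\leq3t/\min(1+t,3)<1+t$, a contradiction.

In case (II), $\Gamma$ is not tangent to $Q$, because the right-hand side of \eqref{tanQ} is less than $1+t$. So it is tangent to $L$, and $v(Q)=1$. Applying \eqref{follow} to $L$ gives $t(1-a)\leq a$. Applying \eqref{int} to $Q$ gives $1+t\leq at+2t(1-a)$, that is, $t(1-a)\geq1$. These two inequalities contradict $a<1$.

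In case (III), say that $\Gamma$ is tangent to $L_1$. Then $v(L_2)=1$, and $v(L_1)=t$ by \eqref{follow}. Using \eqref{int} for $L_1$ and for $L_2$, we get
\[
1+t\leq v(\Theta)\leq a_1t+a_2+\min\{1+a_1-a_2,\ t(1-a_1+a_2)\}.
\]
Hence $a_1\geq t/(1+t)$ and $a_2\geq1/(1+t)$. As $a_1+a_2\leq1$, equality holds throughout. Let $W$ be the weighted blowing-up attached to $v$, with exceptional curve $E$. The equalities say that $v(\Theta)=v(T)=1+t$ and that $\widetilde\Omega\cdot\widetilde L_i=0$ for $i=1,2,3$. In particular $\widetilde C\cdot\widetilde L_i=0$. Since $\widetilde\Theta\equiv\widetilde T$, the divisor $\widetilde\Omega$ is numerically a combination of the $\widetilde L_i$, and so $\widetilde C\cdot\widetilde\Omega=0$. Now $\widetilde C$ is nef and $\widetilde\Omega\geq\epsilon'\widetilde C$ with $\epsilon'>0$, so $\widetilde C^2=0$. Thus $\Pen$ has no base points on $W$. From $K_W+E+\widetilde T\equiv0$ we obtain $E\cdot\widetilde C=2$. So $\Pen$ is special, against the hypothesis.

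\smallskip
\emph{Step 4: $\Gamma$ cannot be transverse to $T$.} Suppose that it is, so that $t>1$. The tangent line $\ell\subset\PP^3$ of $\Gamma$ does not lie in $V$. The hyperplane sections through $\ell$ form a pencil without fixed components. All its members meet $\Gamma$ at $P$ with multiplicity at least two, and $T$ does so with multiplicity exactly two. Hence some member other than $T$ meets $\Gamma$ with multiplicity at least three. This member is smooth at $P$. Its component $G$ through $P$ is not a line, since lines through $P$ lie in $T$.

Write $\Theta=gG+\Omega'$. If $G$ is a cubic, then $\Omega'\cdot G=3-3g$. If $G$ is a conic, let $a'$ be the coefficient in $\Theta$ of the residual line $L'$, which does not contain $P$. From $\Theta\cdot L'=1$ we get $a'\geq2g-1$, and so
\[
(\Omega'\cdot G)_P\leq2-2a'\leq\min(2,4-4g).
\]
In both cases $(\Omega'\cdot G)_P\leq3-2g$. Then \eqref{follow} gives $1+t\leq gt+3-2g$, that is, $t\leq2$.

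On the other hand, $v(\Omega)\leq t\mult_P\Omega$, and $v$ equals the multiplicity on each component of $T$.
\begin{itemize}
\item In case (I), $\mult_P\Omega\leq\frac32$. So $1+t\leq\frac32t$ and $t\geq2$.
\item In case (II), $1+t\leq a+t\min(1+a,2-2a)$. So $1/(1+t)\leq a\leq(t-1)/(2t-1)$, and again $t\geq2$.
\item In case (III), $\mult_P\Omega\leq1$ and $a_1+a_2\leq1$, and $v(\Theta)\geq1+t$ forces equality in both. Then $\mult_P\Theta=2$, contradicting the minimality of $t>1$.
\end{itemize}
We conclude that $t=2$. Let $T'$ be a general hyperplane section through $\ell$, so that $v(T')=2$. On the weighted blowing-up attached to $v$, the curve $\widetilde T'$ is nef, its self-intersection is one, and $\widetilde\Theta\cdot\widetilde T'=3-v(\Theta)\leq0$. Hence $\widetilde C\cdot\widetilde T'=0$. By the Hodge index theorem $\widetilde C^2<0$, which is absurd because $\widetilde C$ moves. This proves (A).
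\end{proof}

\begin{teo}\label{dP}
Let $V$ be a smooth del Pezzo surface. The vertex of the cone over $(V,-K_V)$ is sandwiched if and only if $K_V^2\geq4$. If $K_V^2\leq3$, the vertex is not self-similar, and the cone has no birational morphism to a cylinder $Z\times\A^1$ with $Z$ affine.
\end{teo}

\begin{proof}
If $K_V^2\geq4$, the cone has a non-trivial $\GG_a$-action (\cite{KPZ1}, Theorem 3.19), and Corollary \ref{actions} applies. By Theorems \ref{cyl} and \ref{main}, it remains to show that the anticanonical ring does not dominate a graded cylinder when $K_V^2\leq3$. A del Pezzo surface of degree at most two is a blowing-up of a smooth cubic surface, and its anticanonical ring is a graded birational subring of that of the cubic. So we may assume that $V$ is a cubic.

Suppose that (d) of Theorem \ref{main} holds. Replacing $h_1$ by a general linear combination of $h_1$ and $h_2$ does not change its horizontal orders. We thus obtain a boundary $\Delta$ with $\ord_{S_\infty}\Delta>0$ and
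\begin{equation}\label{integral}
\ord_S\Delta\in\ZZ\quad\text{for all horizontal }S\neq S_0,S_\infty .
\end{equation}
For any boundary satisfying \eqref{integral}, some horizontal $S$ has
\begin{equation}\label{bad}
\ord_S\Delta\geq k_S+1 .
\end{equation}
Otherwise the terms of $S_0$ and $S_\infty$ in \eqref{adj} would be less than one, and all the other terms would be non-positive.

Assume first that $\Pen$ is a pencil of conics. There are no dicritical divisors, so $\Delta$ has a coefficient $\geq1$ by \eqref{bad}. By Lemma \ref{coef}, its only horizontal component is a line $L$ with $d_L=2$. This contradicts $\ord_{S_\infty}\Delta>0$. From now on, therefore, all boundaries have coefficients less than one.

Assume next that $\Pen$ is special, with dicritical divisor $E$. Then $S_0$ and $S_\infty$ are curves on $V$, and by \eqref{integral} no other horizontal curve is a component of $\Delta$. So \eqref{adj} reads
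\[
2(\ord_E\Delta-k_E)+\ord_{S_0}\Delta+\ord_{S_\infty}\Delta=2 .
\]
The first term is an even integer, while the sum of the other two lies strictly between $0$ and $2$. This is impossible.

In the remaining case, let $\Delta=\Delta'+\epsilon C$ be any boundary satisfying \eqref{integral}. The divisor $S$ in \eqref{bad} is dicritical, so $\Delta$ is not klt at its centre $P$. Let $T$ be the tangent hyperplane section at $P$. By Proposition \ref{half},
\[
2\Delta-T=(2\Delta'-T)+2\epsilon C
\]
is a boundary. It satisfies \eqref{integral}, because $T$ is a Cartier divisor. Repeating this operation, we obtain boundaries with $\epsilon$ arbitrarily large. But $\epsilon\,C\cdot H\leq3$ for every boundary, a contradiction.
\end{proof}

In particular, the function field of the cone over a smooth cubic surface is purely transcendental, but it cannot be generated by three polynomials. By Lemma \ref{sources}(a), we also recover the theorem of \cite{CPW} that this cone has no non-trivial $\GG_a$-action.

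\begin{cor}\label{triple}
Let $(X,x)$ be a threefold hypersurface singularity whose tangent cone is the cone over a smooth surface of degree $m$ in $\PP^3$. It occurs on a variety with a birational morphism to a smooth threefold if and only if $m\leq2$.
\end{cor}

\begin{proof}
For $m=2$ the singularity is $x_1x_2=x_3x_4$, which projects birationally to $\A^3$. Conversely, apply Proposition \ref{spec} to the order of vanishing at $x$. It shows that the vertex of the tangent cone is sandwiched. Corollary \ref{ruled} excludes $m\geq4$, and Theorem \ref{dP} excludes $m=3$.
\end{proof}

\begin{exam}
The terminal singularities $x_1x_2=g(x_3,x_4)$ are all sandwiched. The terminal singularities
\[
x_1^2+x_2^3+x_3^3+x_4^6=0\qquad\text{and}\qquad x_1^2+x_2^3+x_3^5+x_4^{30}=0
\]
are not. The substitution $x=(y_1y_4^2,\,y_2y_4,\,y_3y_4,\,y_4)$ is a birational morphism from the cubic cone $y_1^2y_4+y_2^3+y_3^3+y_4^3=0$ to the first one. The substitution $x=(y_1y_4^{12},\,y_2y_4^8,\,y_3y_4^5,\,y_4)$ is a birational morphism from $y_1^2+y_2^3+y_3^5y_4+y_4^6=0$ to the second one. These two sources are the anticanonical cones over smooth del Pezzo surfaces of degrees three and one. If either target were sandwiched, its ring would dominate a cylinder by Theorem \ref{main}. So would the ring of the source, contradicting Theorem \ref{dP}.
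\end{exam}

\begin{rem}
The proof of (a)$\Rightarrow$(b) in Theorem \ref{main} does not use the grading, so every sandwiched singularity is self-similar. The converse holds for all normal surface singularities by \cite{FFR}. In higher dimension we have proved it only in the quasi-homogeneous case, and we do not know whether it holds in general.
\end{rem}

\end{document}
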